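# Active Learning Sound Free-Choice Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time active learning algorithm for sound free-choice Petri nets with a deterministic labelling. The nets may have loops and repeated labels, and Learner is told nothing about processes or concurrency. She asks whether a word can be executed, and whether a proposed net has the right language. Her final net has the least possible number of clusters. As a consequence, these nets can be minimized and tested for language equivalence in polynomial time. We also show that they cannot be learned in this way if membership queries are restricted to complete executions.

## 1 Introduction

In Angluin's model of learning [1], a Learner identifies an unknown language by putting membership and equivalence queries to a Teacher. The $L^*$ algorithm does this in time polynomial in the size of the minimal automaton. For a concurrent system this automaton is often exponentially larger than the system, so one would like a bound in terms of the system itself.

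Muscholl and Walukiewicz [15] obtained such a bound for sound deterministic negotiations. Their Learner is given a distributed alphabet. She therefore knows in advance which actions are concurrent, and this relation is the same in every state. A black box does not come with this information. Moreover, in a workflow two tasks may be parallel at one stage, ordered at another, and alternatives at a third.

Without the alphabet, concurrency is not observable. The language $\{ab,ba\}$ may come from two parallel actions or from a choice between two sequences. A Learner who always assumes a choice meets state explosion. One who assumes concurrency may be refuted only by an execution that deviates much later, and she must then find out which of her assumptions was wrong.

We solve this problem for sound free-choice nets, the standard Petri net model of workflows [3, 6]. We require the labelling to be deterministic: there are no silent transitions, and two transitions with the same label are never enabled together. Our algorithm learns every such net in polynomial time (Theorem 7.4).

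The class contains all sound deterministic negotiations, and it is exponentially more succinct. For example, take the words consisting of $\#$, then $a_1,\dots,a_r$ in any order, then a fixed word in which every two actions occur next to each other. A net of size $O(r^2)$ accepts this language. In a negotiation for it no two actions can be independent, so at least $2^r$ nodes are needed.

Our Teacher is stronger than the one of [15] in one respect: he says whether a word can be executed even if it does not end in the final marking. This is what a test of a running system reveals. It is also necessary when hypotheses are nets (Theorem 9.1). Counter-examples are arbitrary complete executions, as in [15].

**Related work.** The closest work is [15]. We take from it the idea of naming a node by an execution after which only this node is enabled. That such a state is unique goes back to the blocking theorem [9], its version for negotiations [8], and van der Aalst's lucency theorem [4].

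Esparza, Leucker and Schlund [7] learn workflow nets from logs and executability queries, at a cost measured in the number of global states. The $\alpha$-algorithm [5] rediscovers a class of uniquely labelled nets from logs. Compositional algorithms discover an unknown decomposition into interleaving [14] or synchronizing [11] automata. There the decomposition is fixed for the whole run, and we know of no polynomial bound in the synchronizing case. Intersections of automata are hard to learn under cryptographic assumptions [2]. In pomset learning [12], concurrency is explicit in the queries.

Treating a state as a parallel composition until this is refuted is an idea from the equivalence algorithm of Hirshfeld, Jerrum and Moller [13], where the system is given. Our lower bound uses the certificate method of [10].

**Structure of the paper.** Section 2 outlines the proof and Section 3 defines nets. Sections 4 and 5 develop tools for working with unknown concurrency. Sections 6 and 7 present the learning algorithm. Sections 8 and 9 treat minimization and the lower bound. The remaining proofs are in the Appendix.

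## 2 Overview

The transitions of a free-choice net fall into clusters. A cluster waits for its tokens and then chooses one of its transitions, like a node of a negotiation. After an execution, the enabled actions are divided into *cells*, one for each enabled cluster. Learner can see the actions but not the cells.

Queries may never reveal that two actions are in different cells, but they can prove that two actions are in the same cell. Learner starts with singleton groups and merges groups only when she has such a proof. If a single group remains, then exactly one cluster is enabled. There are at most as many such markings as clusters, and only these become nodes of her hypothesis.

The groups may be strictly finer than the cells. Section 5 shows that Learner can nevertheless compute as if they were the cells. Whenever this leads to a wrong prediction, she finds two groups that provably belong together. The hardest case arises when the choices made in one group affect another, since combining choices from two executions may lead to a marking she does not know how to finish (Lemma 5.4).

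**Our results.** The central step is Lemma 7.2. If the hypothesis is wrong at a state with several groups, Learner can run some of the groups to their end and still exhibit an error. Repeating this, she reaches a certified state and improves her hypothesis. Only polynomially many improvements are possible, which gives Theorem 7.4. When the net is known, equivalence queries can be replaced by polynomially many tests, which gives minimization and equivalence checking (Theorem 8.1).

## 3 Basic definitions

Fix a finite alphabet $\Sigma$ of actions. A labelled Petri net has finitely many places and transitions, and an initial marking. Each transition has a label in $\Sigma$, a non-empty set of input places, and a possibly empty set of output places. We write $M\cdot t$ for the marking obtained by firing $t$ at $M$. The net is:

- *free-choice* if any two transitions have equal or disjoint sets of input places;
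- *sound* if no reachable marking has two tokens on a place (safety), and the empty marking can be reached from every reachable marking;
- *deterministic* if no reachable marking enables two transitions with the same label.

From now on, **net** means a net with all three properties. A *cluster* is a maximal set of transitions with the same input places, which we call the places of the cluster. An enabled cluster stays enabled until it fires, and transitions of different enabled clusters commute.

A deterministic sound free-choice workflow net becomes a net in this sense when its output place is deleted. A sound deterministic negotiation becomes one by taking a place for each non-final node and process in its domain, and a transition for each node and outgoing action.

An *execution* is the label sequence of a firing sequence from the initial marking. It is *complete* if it reaches the empty marking, and $L(\mathcal N)$ is the set of complete executions of $\mathcal N$. If $ux$ is an execution, then $x$ is an *execution from* $u$. It is a *completion* of $u$ if $ux$ is complete. We write $\mathit{En}(u)$ for the set of actions enabled after $u$. The *cells* of $u$ are the label sets of the clusters enabled after $u$. They partition $\mathit{En}(u)$.

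Learner knows $\Sigma$. A *membership query* asks whether a word is an execution. An *equivalence query* submits a net, and Teacher either accepts it or returns a word in the symmetric difference of the two languages. As in [15], the first equivalence query is for the empty language and supplies one complete execution.

The next two lemmas are proved in the Appendix. The first is a form of the results of [4, 8, 9].

**Lemma 3.1.** Let $Y$ be a set of clusters enabled at a reachable marking $M$. Exactly one reachable marking $I(Y)$ enables precisely the clusters of $Y$. It can be reached from $M$ without firing a cluster of $Y$, and firing each other cluster at most once.

For a transition $t$ of a cluster $c$, let $\mathit{succ}(t)$ be the set of clusters enabled at $I(\{c\})\cdot t$.

**Lemma 3.2.** Let $t\in c$ be enabled at a reachable marking $M$, and let $Y$ be the set of the other enabled clusters. The clusters enabled at $M\cdot t$ are those of $Y$, together with those $d\in\mathit{succ}(t)$ that are enabled at $I(\{c,e\})\cdot t$ for every $e\in Y$.

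## 4 Certifying conflicts

We fix the net to be learned. A word *avoids* $F\subseteq\Sigma$ if it contains no action of $F$. To *feed* a word $y$ at $u$ with $F$ *frozen* is to scan $y$ from left to right, executing each action that is currently enabled and not in $F$, and skipping the others. We write $y^F$ for the executed subword and $y-y^F$ for the skipped one. Subwords are understood as sets of positions. Deleting skipped positions from $y$ does not change what is executed.

For $h\in\mathit{En}(ua)$, the *root* of $h$ at $u$ is $h$ if $h\in\mathit{En}(u)$, and $a$ otherwise. By iteration, every action of $\mathit{En}(ux)$ has a root in $\mathit{En}(u)$.

**Lemma 4.1 (Roots).** If two actions are in the same cell of $ux$, their roots are in the same cell of $u$.

*Proof.* It suffices to treat $x=a$. Let $d$ be the cluster of the two actions after $ua$. If $d$ was enabled after $u$ and did not fire, both actions are their own roots. Otherwise both roots lie in the cell of $a$. Indeed, every other cluster enabled after $u$ is still enabled, so it shares no label with $d$. ∎

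**Lemma 4.2 (Squares).** Two distinct actions $a,b\in\mathit{En}(u)$ are in the same cell if one of the following holds:

1. $b\notin\mathit{En}(ua)$;
2. for some word $\tau$, exactly one of $uab\tau$ and $uba\tau$ is an execution;
3. some $h\notin\mathit{En}(u)$ lies in both $\mathit{En}(ua)$ and $\mathit{En}(ub)$.

*Proof.* Suppose the cells differ. Then the two transitions commute, which excludes (1) and (2). In (3), the clusters of $h$ after $ua$ and after $ub$ are both enabled after $uab$, so they are equal. A place of this cluster is empty after $u$ and receives a token from each transition, contradicting safety. ∎

For $G\subseteq\mathit{En}(u)$, we say that $y$ *clears* $G$ at $u$ if, after feeding $y$ at $u$ with $\mathit{En}(u)\setminus G$ frozen, only frozen actions are enabled.

**Lemma 4.3 (Clearing).** Let $G\subseteq\mathit{En}(u)\cap\mathit{En}(ua)$. If $y$ clears $G$ at $ua$ but not at $u$, then the cell of $a$ at $u$ meets $G$.

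*Proof.* Write $K\sqsubseteq M$ if $M$ is reachable and every firing sequence from the marking $K$ is also one from $M$. Suppose $K\sqsubseteq M$ and a cluster $c$ is enabled at $M$ but not at $K$. No sequence from $K$ enables $c$, since a shortest one, fired from $M$, would put a second token on a place of $c$. So $c$ stays enabled when a sequence of $K$ is fired from $M$. Hence $K\sqsubseteq M\cdot t$ for $t\in c$, and by determinism no label of $c$ is ever enabled from $K$. It follows that feeding the same word on both sides preserves $\sqsubseteq$.

Assume that the cell of $a$ misses $G$. Obtain $K$ from the marking of $u$ by removing the tokens of all enabled clusters whose cell misses $G$. Then $K$ is in relation $\sqsubseteq$ with the markings of $u$ and of $ua$. Let $F$ be the set of actions outside $G$ enabled at $K$. Both $\mathit{En}(u)\setminus G$ and $\mathit{En}(ua)\setminus G$ consist of $F$ and of actions never enabled from $K$. So feeding $y$ with either set frozen takes $K$ to the same marking $K'$.

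Since $y$ clears $G$ at $ua$, the marking $K'$ enables only actions of $F$. Feeding $y$ at $u$ gives $K'$ plus the removed tokens. Thus $y$ clears $G$ at $u$, a contradiction. ∎

**Lemma 4.4 (Influence).** Let $A,G\subseteq\mathit{En}(u)$ be disjoint, and let $x,x'$ be executions from $u$ avoiding $\mathit{En}(u)\setminus A$. Suppose that feeding the same word at $ux$ and at $ux'$ keeps $G$ enabled and gives executions $r$ and $r'$, with $\mathit{En}(r)=G$. Some cell of $u$ meets both $A$ and $G$ if one of the following holds:

1. $\mathit{En}(r')=G$ and some word is an execution from exactly one of $r,r'$;
2. some completion of $r$ does not clear $G$ at $r'$.

*Proof.* Suppose no cell meets both. Then $x$ and $x'$ do not touch the clusters whose cells meet $G$. We claim that every $h\in G$ has the same cluster on both sides throughout the feeding. If the next action is not a label of this cluster, the cluster stays enabled on both sides. Otherwise both sides fire the same transition $t$. By Lemma 3.2, the new cluster of $h$ is then the unique member of $\mathit{succ}(t)$ having $h$ as a label.

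So all clusters enabled after $r$ are enabled after $r'$, and Lemma 3.1 excludes (1). The same lemma leads from $r'$ to the marking of $r$ without firing these clusters. A completion of $r$ clears $G$ at the end of this sequence, and by Lemma 4.3 also at its beginning. This excludes (2). ∎

Two words $u,u'$ *agree* on a set $W$ if, for all $\tau\in W$, $u\tau$ is an execution exactly when $u'\tau$ is. A *link* at $u$ is a pair $A,B\subseteq\mathit{En}(u)$ with a finite set $W$, its *evidence*, such that every execution agreeing with $u$ on $W$ has a cell meeting both $A$ and $B$.

The hypotheses of Lemmas 4.2–4.4 are expressed by polynomially many queries $u\tau$, so each of these lemmas yields a link. By Lemma 4.1, a link at $ux$ gives a link at $u$ between the two sets of roots. Its evidence consists of $xW$ and the words $x'h$, for prefixes $x'$ of $x$ and $h\in\Sigma$.

A *certificate* for a partition of $\mathit{En}(u)$ is a sequence of links that builds the partition from singletons. Each link has its two sets inside two different classes, and merges these classes. So a certificate has fewer than $|\Sigma|$ links, and every class lies within a cell.

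## 5 Splitting executions

Throughout this section we fix an execution $u$, a completion $z$ of $u$, and a certified partition of $\mathit{En}(u)$, whose classes we call *groups*. If $v$ extends $u$, the *colour* of an action of $\mathit{En}(v)$ is the group of its root. A subset of $\mathit{En}(v)$ is *closed* if it is a union of colour classes. A link at $v$ between two monochrome sets of different colours lets Learner *merge* two groups.

The statements below hold **up to a merge**. This means that Learner checks by queries every instance she uses. If one is false, she follows its proof, checking the intermediate claims, until she reaches a link between two colours. She then merges and restarts her work at $u$, which can happen fewer than $|\Sigma|$ times.

We write $v\approx v'$ for the claim that $v\tau$ is an execution exactly when $v'\tau$ is. Only the words $\tau$ actually used are checked. Each instance of a lemma below involves polynomially many checks.

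**Lemma 5.1 (Commutation).** Let $\mathit{En}(v)=P\uplus P'$ with $P$ closed. Let $x,y$ be executions from $v$ avoiding $P$ and $P'$, respectively. Up to a merge:

1. $P$ stays enabled and closed along $x$, and so does $P'$ along $y$.
2. $\mathit{En}(vx)\cap\mathit{En}(vy)\subseteq\mathit{En}(v)$.
3. $vxy$ and $vyx$ are executions, and $vxy\approx vyx$.

By (2), the sets $\mathit{En}(vx)\setminus P$ and $\mathit{En}(vy)\setminus P'$ are disjoint. Applied to prefixes, this shows that $y$ avoids $\mathit{En}(vx)\setminus P$ and that $x,y$ have no common action.

*Proof.* (1) An enabled action outside $P$ has a colour not occurring in $P$. It disables no action of $P$, by Lemma 4.2(1), and the newly enabled actions get its colour.

We prove (2) and (3) by induction on $|x|+|y|$, the case of an empty word being trivial. Let $x_0a$ and $y_0b$ be prefixes of $x$ and $y$. By induction, $y$ is an execution from $vx_0$ avoiding the closed set $\mathit{En}(vx_0)\setminus P$, which contains $a$. So $a$ and $b$ are enabled at $vx_0y_0$ with different colours, and they commute there by Lemma 4.2. A sequence of $|x||y|$ such swaps turns $xy$ into $yx$. This proves (3).

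For (2), let $x=x_0a$, and suppose $h\notin\mathit{En}(v)$ is enabled at $vx$ and at $vy$. By induction, $h$ is not enabled at $vx_0$, but it is enabled at $vyx_0\approx vx_0y$. Let $y_0b$ be the shortest prefix of $y$ with $h\in\mathit{En}(vx_0y_0b)$. The action $h$ is also enabled at $vxy_0\approx vx_0y_0a$. Lemma 4.2(3) now links $a$ and $b$. ∎

For a closed set $P$, a *$P$-reduction* at $v$ is an execution $x$ from $v$ that avoids $P$ and has $\mathit{En}(vx)=P$.

**Lemma 5.2 (Sorting).** Let $P$ be closed at $v$, let $w$ be an execution from $v$, and put $x=w^P$ and $y=w-x$. Up to a merge, $vw\approx vxy$ and $y$ avoids $\mathit{En}(vx)\setminus P$. If moreover $\mathit{En}(vw)\subseteq P$, then $x$ is a $P$-reduction.

*Proof.* Use induction on $w$. A next action outside $\mathit{En}(vx)\setminus P$ is appended to $y$. A next action $a$ inside this set is appended to $x$, and Lemma 5.1, applied at $vx$ to $a$ and $y$, preserves both claims. The last statement holds because $\mathit{En}(vx)\setminus P$ stays enabled along $y$. ∎

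**Lemma 5.3 (Nesting).** In Lemma 5.2 let $R\subseteq P$ be closed, and let $y^R$ be computed at $vx$. Up to a merge, the positions of $w^R$ are those of $x$ and those of $y^R$, and $vw^R\approx vxy^R$.

*Proof.* The first claim gives $(w^R)^P=x$, so the second follows from it by Lemma 5.2. We use induction on $w$, with next action $a$.

If $a\notin\mathit{En}(vx)\setminus P$, it is appended to $y$, and the second claim shows that the two feedings with $R$ frozen treat it alike. Otherwise $a$ is appended to $x$. It is still enabled at $vxy^R$, so it is also appended to $w^R$.

In this case it remains to see that $y^R$ is the same at $vxa$ as at $vx$. Suppose the first difference is at an action $h$ following a prefix $y_0$ of $y$. Put $s=vxy_0^R$, so that $vxay_0^R\approx sa$. Since $y$ avoids $\mathit{En}(vx)\setminus P$, if $h$ were enabled at $s$ it would differ in colour from $a$ and be enabled at $sa$ too. So $h$ is enabled at $sa$ and not at $s$. By Lemma 5.2, it is also enabled after the execution $y_0-y_0^R$ from $s$, which avoids $\mathit{En}(s)\setminus R$. This contradicts Lemma 5.1(2). ∎

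For a group $G$ put $s_G=z^G$ and $y_G=z-s_G$. By Lemma 5.2, $s_G$ is a $G$-reduction and $y_G$ is a completion of $us_G$. The next lemma is the analogue of Lemma 3.1 for groups. Note that it requires no completion of $ux$.

**Lemma 5.4 (Uniqueness).** Let $H$ be a non-empty union of groups and $x$ an $H$-reduction at $u$. Up to a merge:

1. For every non-empty union of groups $H'\subseteq H$, Learner can extend $x$ to an $H'$-reduction.
2. If $H$ is a single group, then $ux\approx us_H$.

*Proof.* Let $G_1,\dots,G_k$ be the groups outside $H$. Repeated sorting gives $ux\approx ux_1\cdots x_k$, where $x_j$ is a reduction to $\mathit{En}(u)\setminus(G_1\cup\dots\cup G_j)$. Fix a test word $\tau$.

A *trial* $(j,\pi)$ consists of a number $j\le k$ and an ordering $\pi$ of the groups other than $G_1,\dots,G_j$. It starts at $ux_1\cdots x_j$. For each group $G$ of $\pi$ except the last, it feeds $y_G$ with the later groups frozen, and it *fails at* $G$ if $G$ is not cleared. It fails at the last group $G$ if the execution reached disagrees with $us_G$ on $\{\tau,y_G\}\cup y_G\Sigma$. Both statements follow if no trial with $j=k$ fails. We show how a failing trial leads to a merge.

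*Case $j=0$.* Let $P_i$ be the union of the groups after the $i$-th one in $\pi$. Sort $z$ successively by putting $z_0=z$, $o_i=z_{i-1}^{P_i}$ and $z_i=z_{i-1}-o_i$. Then $o_i$ is a $P_i$-reduction. For a group $G\subseteq P_i$, Lemma 5.3 gives
$$y_G=z_i-z_i^G\qquad\text{and}\qquad us_G\approx uo_1\cdots o_i\,z_i^G .$$
Let $G$ be the $(i+1)$-st group. If it is not last, then $o_{i+1}$ and $z_i^G$ have no common action, by Lemma 5.1. So $o_{i+1}$ is a subword of $y_G$, and feeding $y_G$ executes exactly $o_{i+1}$. If $G$ is last, then $z_i^G$ is empty. Up to a merge, the trial therefore does not fail.

*Case $j>0$.* Let $G$ be the first group at which the trial fails, and let $\pi'$ be $\pi$ with $G$ moved to the end. If the trial $(j-1,G_j\pi')$ fails, continue with that trial. Otherwise let $r$ be the execution it reaches. Then $\mathit{En}(r)=G$, and $y_G$ is a completion of $r$.

This successful trial first executes some word $o$ to clear $G_j$. It then feeds a word $\omega$, namely the remaining inputs with their frozen actions deleted. Replace $o$ by $x_j$ and feed the same $\omega$, reaching $r'$. Since $\omega$ avoids $G$, the set $G$ stays enabled. On the way to $r'$ we pass the point where $(j,\pi)$ fails.

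- If $G$ is last in $\pi$, this point is $r'$, and Lemma 4.4(1) links $G_j$ and $G$.
- If $G$ is not last and $y_G$ does not clear $G$ at $r'$, Lemma 4.4(2) links $G_j$ and $G$.
- Otherwise $y_G$ clears $G$ at $r'$ but not at an earlier point. Lemma 4.3 links $G$ with an action executed in between, which has another colour. ∎

## 6 The learned net

Let $n$ be the least number of clusters of a net for the target language. The answers to queries depend only on the language, so we may assume that the target net has $n$ clusters.

### 6.1 Nodes and views

Learner keeps a set $Q$ of executions, called *nodes*, and a set $T\supseteq\Sigma\cup\{\varepsilon\}$ of tests. A word *matches* a node if the two agree on $T$. She maintains two invariants.

- **Separation.** No node matches another node.
- **Certificate.** Every node $q$ has $\mathit{En}(q)\neq\emptyset$ and a certificate for the partition with one class. The evidence of this certificate is contained in $T$.

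Every node thus reaches a marking $I(\{c\})$, and different nodes reach different markings. Hence $|Q|\le n$.

A *witness* for a node $q$ at $v$ is an execution $x$ from $v$ such that $x$ avoids $\mathit{En}(q)$, all of $\mathit{En}(q)$ is enabled throughout $x$, and $vx$ matches $q$. A *view* of $v$ is a set $X$ of nodes, each with a witness at $v$, whose sets $\mathit{En}(q)$ partition $\mathit{En}(v)$.

**Lemma 6.1.** In the setting of Section 5, up to a merge:

1. If $q$ has a witness at an extension $v$ of $u$, then $\mathit{En}(q)$ is monochrome at $v$.
2. Let $w$ be a witness for $q$ at $u$, let $G\supseteq\mathit{En}(q)$ be a group, and let $x$ be a $G$-reduction at $u$. Then a subword of $w$ is a witness for $q$ at $ux$.

*Proof.* (1) The actions of $\mathit{En}(q)$ keep their colours along the witness, and the certificate of $q$ is valid at its end. The first link of the certificate that creates a class with two colours gives a merge.

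(2) Sorting and Lemma 5.4(2) give $uw\approx uw^Gy\approx uxy$, where $y=w-w^G$. So $uxy$ matches $q$. A prefix $y_0$ of $y$ has the form $w_0-w_0^G$ for a prefix $w_0$ of $w$, so $\mathit{En}(q)$ is enabled at $uw_0^Gy_0$. By Lemma 5.1 it stays enabled when the rest of $w^G$ is executed. It is therefore enabled at $uw^Gy_0\approx uxy_0$. ∎

By (1), witnesses at $u$ let Learner start from a certified partition in which each of their sets $\mathit{En}(q)$ lies within a group.

Learner also keeps *entries*. These are $\varepsilon$ and some executions $qa$ with $q\in Q$. Each entry has a stored completion and a view. The *default* entry of a node $q$ is an entry $qa$ with a shortest completion, and the *rank* of $q$ is that length plus one. The third invariant is:

- **Rank.** Every node $q$ has an entry $qa$. Every node in the view of an entry has rank at most the length of the completion of this entry.

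Two procedures maintain these data.

**Register$(r,z)$** takes an execution $r$ with a certificate for a single class, and a completion $z=az'$ of $r$.

1. If $r$ matches a node of which $z$ is also a completion, let $q$ be this node.
2. Otherwise add $q=r$ to $Q$, and add its evidence, $z$ and $z\Sigma$ to $T$.
3. Give the entry $qa$ the completion $z'$, creating the entry if needed, unless it already has a completion at most as long. Return $q$.

**Parse$(u,z)$** computes a view of $u$ from a completion $z$. If $z$ is empty, so is the view. Otherwise start with singleton groups and compute all the reductions $s_G$, restarting after each merge. If one group remains, return Register$(u,z)$. If several remain, return the union of the views Parse$(us_G,y_G)$, with $s_G$ put in front of their witnesses. There are fewer than $2|\Sigma|$ calls, since each call divides the enabled actions among its subcalls.

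Parse passes only subwords of $z$ to Register, so it establishes Rank. The view of an entry is recomputed when its completion changes, and all views are recomputed when a node is added. We call each of the following events **progress**:

- a node is added;
- an entry is created or gets a shorter completion;
- two or more nodes in the view of an entry are replaced by one.

### 6.2 From views to a net

Let $\le$ be the least preorder on $Q$ that puts each node below the nodes in the view of its default entry. Ranks strictly decrease along these edges, so $\le$ is a partial order. We write ${\uparrow}X$ for the upward closure of $X$.

The *states* of the hypothesis $\mathcal H$ are the upward-closed subsets of $Q$. The initial state $U_0$ is the upward closure of the view of $\varepsilon$. An entry $qa$ with view $X$ gives a transition $t$ of $q$, with label $a$ and with $S(t)={\uparrow}X$. It can be taken from $U$ if $q\in\min U$, and leads to
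$$U\cdot t={\uparrow}(\min U\setminus\{q\})\cup S(t).$$

A default transition just removes $q$ from $U$. So there is a *default run* from $U$ to every state contained in $U$. We use the same letter for a run and its label sequence. The language of $\mathcal H$ consists of the runs from $U_0$ to $\emptyset$.

Put $\Delta_t=1_{S(t)}-1_{{\uparrow}q}$, a difference of indicator vectors. The step $t$ from $U$ is *stable* if $\Delta_t$ vanishes on ${\uparrow}p$ for every $p\in\min U\setminus\{q\}$. In that case these nodes $p$ stay minimal, and
$$1_{U\cdot t}=1_U+\Delta_t. \tag{1}$$

The hypothesis is *valid* if, in every reachable state, all steps are stable and the minimal nodes have pairwise disjoint sets $\mathit{En}(q)$.

**Proposition 6.2.** In polynomial time one can find either a run from $U_0$ showing that $\mathcal H$ is not valid, or a net with $|Q|$ clusters and the same language as $\mathcal H$.

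The proof is in the Appendix.

## 7 Learning nets by querying executions

### 7.1 Faults

Let $v$ be an execution and $U$ a state. A run $w$ from $U$ is *faulty at* $(v,U)$ in each of the following cases.

- **F1.** The word $vw$ is not an execution, or the sets $\mathit{En}(q)$ for $q\in\min(U\cdot w)$ do not partition $\mathit{En}(vw)$.
- **F2.** For some node $q$, exactly one of "$vw$ matches $q$" and "$U\cdot w={\uparrow}q$" holds.
- **F3.** The last step of $w$ is not stable.
- **F4.** Learner holds a completion $az'$ of $vw$, where $a\in\mathit{En}(q)$ for some $q\in\min(U\cdot w)$ such that $qa$ is not an entry.

A fault depends on $v$ only through polynomially many queries $v\tau$, so it transfers along $\approx$. The *weight* of a run is its number of non-default steps. A run of weight $k$ has length at most $(k+1)(n+1)$.

To *try* a run is to check all its prefixes for F1–F3. Suppose Learner tries a default run from $U$ to each ${\uparrow}q$ with $q\in\min U$, and finds no fault. Then these runs are witnesses, and $\min U$ is a view of $v$.

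Our aim is to turn every fault into progress. We first show that an execution cannot be described by two states.

**Lemma 7.1.** Given an execution $v$ and states $Z\ne Z'$, Learner makes progress or finds a faulty default run at $(v,Z)$ or at $(v,Z')$.

*Proof.* Learner tries each default run mentioned and stops at any fault. So $\min Z$ and $\min Z'$ are views of $v$. Choose $q$ in their symmetric difference with $|\mathit{En}(q)|$ largest, say $q\in\min Z'$. Then $q$ has a witness at $v$, $q\notin\min Z$, and $\mathit{En}(q)$ is not a proper subset of $\mathit{En}(p)$ for any $p\in\min Z$. We keep these three properties while shrinking $\mathit{En}(v)$.

They imply $|\min Z|\geq 2$. Indeed, if $\min Z=\{p\}$, then $\mathit{En}(q)=\mathit{En}(p)=\mathit{En}(v)$. Both witnesses are then empty, and $v$ matches two nodes.

Start a new partition at $v$, with $\mathit{En}(q)$ and each $\mathit{En}(p)$, $p\in\min Z$, lying within groups. Take a default run from $Z$ to $\emptyset$ as the completion.

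If there is only one group, then either $v$ matches a node, which is a fault F2, or Register adds a node. Otherwise let $G$ be the group containing $\mathit{En}(q)$, and put $Z_G={\uparrow}\{p\in\min Z:\mathit{En}(p)\subseteq G\}$. A default run $x$ from $Z$ to $Z_G$ is a $G$-reduction. By Lemma 6.1(2), up to a merge at $v$, the node $q$ has a witness at $vx$. Continue with $(vx,Z_G)$. ∎

### 7.2 Localizing a fault

Consider the setting of Section 5 together with a view $X$ of $u$ such that every $\mathit{En}(q)$, $q\in X$, lies within a group. For a union of groups $H$, put $U_H={\uparrow}\{q\in X:\mathit{En}(q)\subseteq H\}$.

**Lemma 7.2 (Localization).** Let $H=H_1\uplus H_2$, where $H_1,H_2$ are non-empty unions of groups. Let $v$ be $u$ followed by an $H$-reduction, and let a faulty run at $(v,U_H)$ be given. Up to a merge, Learner makes progress or finds $i\in\{1,2\}$, an $H_i$-reduction $x$ at $v$, and a faulty run at $(vx,U_{H_i})$ of no greater weight.

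*Proof.* Write $V_i=U_{H_i}$ and $U=U_H=V_1\cup V_2$. Call an execution $x$ from $v$ *$i$-private* if it avoids $H_{3-i}$, and put $P_i(x)=\mathit{En}(vx)\setminus H_{3-i}$. Call it *maximal* if $P_i(x)=\emptyset$. A *child* is a pair $(vx,V_i)$ with $x$ maximal and $(3-i)$-private. Lemma 5.4(1) provides a child for each $i$.

Learner tries every run at a child that occurs below. All of them have weight at most that of the given run. We assume that she obtains no fault, merge or progress, and deduce that the given run is not faulty.

*Step 1: finishing one side.* Let $x$ be 1-private and also a run from $V_1$. Take a child $(vx',V_1)$. By Lemma 5.1, $P_1(x)$ is closed at $vxx'$, and $vxx'\approx vx'x$. The latter execution has the view $\min(V_1\cdot x)$. By Lemma 6.1(1), $P_1(x)$ is a union of sets $\mathit{En}(q)$ with $q\in\min(V_1\cdot x)$.

The default step of any such $q$ therefore extends $x$ to a 1-private run. Repeating this gives a maximal 1-private run $\bar x$. The same holds on side 2.

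*Step 2: the shared part.* For such maximal runs on the two sides we have $v\bar x_2\bar x_1\approx v\bar x_1\bar x_2$. If $V_1\cdot\bar x_1\neq V_2\cdot\bar x_2$, Lemma 7.1 gives progress or a fault at a child. So all these runs end in one state $D$.

For an $i$-private run $x$ we can thus write $V_i\cdot x=K_i(x)\uplus D$, where $K_i(x)$ is the set of nodes removed when extending $x$ to $\bar x$. Private executions of different sides have no common action, so $K_1(x_1)$ and $K_2(x_2)$ are always disjoint. Moreover,
$$P_i(x)=\biguplus\{\mathit{En}(q):q\in\min K_i(x)\}. \tag{2}$$

To prove (2), take $i=1$ and $q\in\min(V_1\cdot x)$. If $\mathit{En}(q)\subseteq P_1(x)$, the extension may start with $q$, so $q\notin D$. Conversely, if $q\notin D$, its default action is enabled at some point of the extension. This action is also enabled at $vxx'$. By Lemma 5.1(2) it is enabled at $vx$, so it belongs to $P_1(x)$.

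*Step 3: decomposing the run.* Let $w$ be a prefix of the given run. Put $x_i=w^{H_{3-i}}$, computed at $v$, and $y_i=w-x_{3-i}$. We show by induction that all steps of $w$ are stable, that $x_i$ and $y_i$ are runs from $V_i$, and that for some state $D'$,
$$V_i\cdot y_i=K_i\uplus D',\qquad U\cdot w=K_1\uplus K_2\uplus D',\qquad\text{where }K_i=K_i(x_i).$$
For $w=\varepsilon$ take $D'=D$. Let the next step be a transition $t$ of a node $q$, with label $a$.

Suppose $q\in K_1$, the case of $K_2$ being symmetric. By (2), $a\in P_1(x_1)$, so the step is appended to $x_1$ and $y_1$ only. It is stable after both, since these runs are tried at a child. By (1), $\Delta_t=1_{K_1(x_1a)}-1_{K_1}$. Hence $\Delta_t$ vanishes on the upward-closed set $K_2\cup D$. Every minimal node of $U\cdot w$ is in $K_2$ or is minimal in $V_1\cdot y_1$, so the step is stable from $U\cdot w$. Now (1) gives the claim with the same $D'$.

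Suppose $q\in D'$. Then $q$ is minimal in both states $V_i\cdot y_i$. Their minimal nodes have disjoint sets of actions, so by (2), $a$ is in neither $P_i(x_i)$. The step is appended to $y_1$ and $y_2$ only. It is stable after both. So it is stable from $U\cdot w$, and $\Delta_t$ vanishes on $K_1\cup K_2$. By (1), the claim holds with $D'$ replaced by $(V_1\cdot y_1t)\cap(V_2\cdot y_2t)$.

This excludes F3.

*Step 4: enabled actions.* We exclude F1 by induction on $w$, so we may assume that $vw$ is an execution. Write $P_i=P_i(x_i)$ and $\bar x_i=x_ir_i$. Let $S_i$ be the set of actions of those nodes of $D'$ that are minimal in $V_i\cdot y_i$.

The minimal nodes of $D'$ have disjoint sets of actions, since a default run leads from $V_1\cdot y_1$ to $D'$. So the minimal nodes of $U\cdot w$ partition $P_1\uplus P_2\uplus(S_1\cap S_2)$. We must show that this set is $\mathit{En}(vw)$.

Sorting gives $vw\approx vx_2y_1$. By Lemma 5.1, $P_2$ is enabled and closed at $vx_2y_1$, the word $r_2$ avoids the other actions enabled there, and $vwr_2\approx v\bar x_2y_1$. The right-hand side is a run at a child. With the symmetric argument, we obtain
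$$\mathit{En}(vwr_2)=P_1\uplus S_1,\qquad \mathit{En}(vwr_1)=P_2\uplus S_2 .$$

An action of $\mathit{En}(vw)$ outside $P_1\cup P_2$ stays enabled along $r_1$ and along $r_2$, so it lies in $S_1\cap S_2$. Conversely, $r_1$ avoids $P_2$, so Lemma 5.1(2) at $vx_2y_1$ gives $S_1\cap S_2\subseteq\mathit{En}(vw)$.

*Step 5: the remaining faults.* If $K_2=\emptyset$, then $x_2$ is maximal, $vw\approx vx_2y_1$ and $U\cdot w=V_1\cdot y_1$. A fault F2 would then be a fault at a child. The same holds if $K_1=\emptyset$. If neither set is empty, $U\cdot w$ has at least two minimal nodes. Also $\mathit{En}(vx_2y_1)$ has at least two colours, so by Lemma 6.1(1), $vw$ matches no node. This excludes F2.

Finally, suppose F4 holds with $q$ and $az'$. By symmetry let $q\in V_1\cdot y_1$, so that $a\notin P_2$. Sort the completion $waz'$ with $H_1$ frozen. The executed part is a maximal 2-private word, and the skipped part begins with $y_1a$. Hence $y_1$ has the fault F4 at a child. ∎

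### 7.3 Handling a fault

**Lemma 7.3.** Given an entry $e$ with view $X_e$ and a faulty run at $(e,{\uparrow}X_e)$, Learner makes progress.

*Proof.* Learner maintains the following data, starting with $u=e$ and $X=X_e$:

- an entry $e$ and an execution $u=es$, where $s$ avoids $\mathit{En}(u)$ and keeps it enabled;
- a completion $z$ of $u$ that is a subword of the completion of $e$;
- a view $X\subseteq X_e$ of $u$;
- a faulty run $w$ at $(u,{\uparrow}X)$.

The set $X$ is not empty, since an empty view admits no fault.

*Case $X=\{q\}$.* Here $u$ matches $q$. Suppose they disagree on a query establishing the fault. Then Learner adds this test to $T$ and registers $u$, with the certificate of $q$, as a new node.

Otherwise $w$ is faulty at $(q,{\uparrow}q)$. If $w$ is empty, the fault is F4, and it supplies a new entry with its completion. If $w=aw'$, then $w'$ is faulty at the entry $qa$ with its view, and Learner continues from there.

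*Case $|X|\ge2$.* Learner starts a partition at $u$ whose groups are the sets $\mathit{En}(q)$, $q\in X$. She applies Lemma 7.2 repeatedly. Unless there is a merge or progress, she obtains a fault at $(ux,U_G)$ for a single group $G$ and a $G$-reduction $x$. Lemmas 5.4(2) and 6.1(2) transfer the fault and the witnesses to $us_G$. She continues with $us_G$, the completion $y_G$ and the view $\{q\in X:\mathit{En}(q)\subseteq G\}$.

After a merge she repeats this attempt with the coarser partition. If only one group is left, she calls Register$(u,z)$. The word $s$ is a witness at $e$ for the returned node, so this node can replace $X$ in $X_e$. This is progress, and it preserves Rank.

Learner never returns to an earlier $u$. Each continuation decreases the triple (weight of $w$, $|{\uparrow}X|$, $|X|$) lexicographically, so there are polynomially many. ∎

### 7.4 Learning algorithm

> **Algorithm 1.**
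>
> 1. Obtain a complete execution, and make it the completion of the entry $\varepsilon$.
> 2. While some entry has no view, compute one with Parse.
> 3. Build $\mathcal H$ and apply Proposition 6.2. If this gives a net, submit it, and stop if Teacher accepts.
> 4. Turn the violation of validity, or the counter-example, into a faulty run at $(\varepsilon,U_0)$. Apply Lemma 7.3 and go to step 2.

In step 4, a violation of validity is a fault F1 or F3. A counter-example accepted by $\mathcal H$ is a fault F1. For a counter-example rejected by $\mathcal H$, its longest prefix that is a run from $U_0$ has the fault F1 or F4.

Let $m$ be the length of the longest counter-example. Every stored completion is a subword of a counter-example or of a default run, so its length is at most $\max(m,n)$. The same bound holds for stored witnesses, which use each position of the stored completion at most once. There are at most $n$ nodes and $n|\Sigma|+1$ entries. A view shrinks fewer than $|\Sigma|$ times between recomputations. So progress occurs polynomially often, and every round but the last makes progress.

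It remains to bound $T$ and the lengths of nodes, since a certificate may use earlier ones. The runs, reductions and witnesses above have length bounded by a polynomial in $n,m,|\Sigma|$ that does not depend on $T$. A new node is an entry followed by a word of such a length.

Each link of a new certificate is pulled back by Lemma 4.1, either from one application of Lemmas 4.2–4.4 or from a *single* link of an earlier certificate. So each new node increases the largest evidence set by only an additive polynomial. Each new evidence word is a word of polynomial length followed by at most one old test, so lengths also grow additively. There are at most $n$ such increases. Thus all data have polynomial size, and all procedures run in polynomial time. We have proved:

**Theorem 7.4.** Algorithm 1 learns every sound deterministic free-choice net from membership and equivalence queries, knowing only $\Sigma$. It runs in time polynomial in $|\Sigma|$, the length of the longest counter-example, and the least number $n$ of clusters of a net for the target language. Every net it submits is sound, deterministic and free-choice, and has at most $n$ clusters.

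In particular, the language of a sound deterministic negotiation can be learned in polynomial time without knowing its processes or the domains of its actions.

## 8 Minimizing nets

The result of Algorithm 1 has the least possible number of clusters. To use this for a given net $\mathcal N$, we need a substitute for equivalence queries. It suffices to compare $\mathcal H$ with $\mathcal N$ at the initial marking, at the markings $I(Y)$ with $|Y|\le2$, and at their successors. The details are in the Appendix.

**Theorem 8.1.** Given a sound deterministic free-choice net, an equivalent one with the least number of clusters can be computed in polynomial time. Language equivalence of two such nets can be decided in polynomial time.

## 9 Querying only complete executions

We now show that Theorem 7.4 fails for the membership queries of [15].

**Theorem 9.1.** Suppose that membership queries tell only whether a word is a complete execution. For every $r\ge4$ there is a family of nets of size $O(r^4)$ with the following property. Every deterministic Learner whose hypotheses are nets, or the empty language, must on some member ask at least $2^{r-1}-1$ queries or submit a net with at least $2^r$ clusters.

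*Proof.* Give each edge of the complete bipartite graph $K_{r,r}$ its own set of $r$ actions. A member of the family divides each such set into two non-empty shares, one for each endpoint. The vertices run in parallel. Each chooses an incident edge and executes its share of that edge, in any order.

To build the net, take a marked place for each vertex and an unmarked place for each action. The first action of a share consumes the token of the vertex and marks the places of the other actions of the share. Each of these places is emptied by a transition labelled with its action.

Let $L_0$ consist of the words that list, once each and in any order, all the actions of a perfect matching. Every net for $L_0$ has at least $\binom r{\lfloor r/2\rfloor}^2\ge2^r$ clusters. To see this, take sets $A,B$ of $\lfloor r/2\rfloor$ vertices on the two sides, and execute a perfect matching of the remaining vertices. The enabled actions are those of the edges between $A$ and $B$. Actions of distinct adjacent edges disable each other, so by Lemma 4.2 all of them form one cell. Different pairs $A,B$ give different cells.

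Teacher answers according to $L_0$, with shortest counter-examples. By Lemma 3.1 their length is polynomial in $r$ and the size of the hypothesis. He can reject every net with fewer than $2^r$ clusters.

Call a word *split* if it contains some but not all actions of an edge. On words that are not split, all members of the family agree with $L_0$. A split word is not in $L_0$. A member accepts it only if its actions on that edge form one of the two shares, which holds for at most a fraction $2/(2^r-2)$ of the family. So after fewer than $2^{r-1}-1$ queries, some member is consistent with all the answers. ∎

## 10 Conclusions

Sound deterministic free-choice nets can be learned in time polynomial in their own size, from sequential observations alone. Learner does not have to find the true concurrency relation. It is enough that she can certify a conflict whenever assuming concurrency leads to an error.

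We have not tried to optimize the degree of the polynomial. Two questions remain open. The first concerns silent transitions, which workflow models use for optional tasks. The second is whether queries about complete executions suffice when hypotheses may be more general than nets, a case that Theorem 9.1 does not cover.

## A Appendix

### A.1 Missing proofs from Section 3

**Proof of Lemma 3.1.** We use an allocation, in the sense of [6]. Ignore the clusters that are never enabled. By following a token along a completion, we find from every cluster a path to a transition without output places. Let $\alpha(c)\in c$ start a shortest such path. Write $c\to d$ if $\alpha(c)$ marks a place of $d$. We consider firing sequences made only of the transitions $\alpha(c)$.

The relation $\to$ is acyclic. Otherwise start from a reachable marking that enables a cluster on a cycle. The cycle always keeps a token, so soundness gives an infinite $\alpha$-sequence. By safety, the set of clusters that fire infinitely often is closed under $\to$. It therefore contains a cluster $d$ such that $\alpha(d)$ has no output places. Omitting the firings of $d$ leaves a firing sequence that violates safety.

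No cluster $d$ fires twice in an $\alpha$-sequence. Otherwise omit $d$ and all clusters reachable from it. What remains is a firing sequence that puts two tokens on the places of $d$.

So a maximal $\alpha$-sequence from $M$ ends in the empty marking. It fires exactly the clusters reachable by $\to$ from those enabled at $M$, because all tokens must be consumed, and a cluster not enabled at $M$ needs a token from a predecessor. The total effect of the sequence determines $M$. Hence $M$ is determined by its enabled clusters. Finally, a maximal $\alpha$-sequence that does not use $Y$ ends in a marking enabling exactly $Y$. ∎

**Proof of Lemma 3.2.** A sequence leading to $I(\{c\})$ or $I(\{c,e\})$ without firing $c$ commutes with $t$. It does not fire a cluster $d\ne c$ having a place marked by $t$, since firing $t$ while $d$ is enabled would violate safety. Every cluster outside $Y$ that is enabled at $M\cdot t$ has a place marked by $t$. So it is still enabled at $I(\{c\})\cdot t$ and at every $I(\{c,e\})\cdot t$.

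Conversely, let $d\in\mathit{succ}(t)$ have a place that is empty at $M\cdot t$. On the $\alpha$-sequence from $M$ to $I(\{c\})$ this place is marked by some cluster $g$. By the previous proof, $g$ is reachable from some $e\in Y$ and not from $c$. So $g$ also fires between $I(\{c,e\})$ and $I(\{c\})$, while $d$ does not. By safety, the place is empty at $I(\{c,e\})\cdot t$. ∎

### A.2 Missing proofs from Section 6

**Proof of Proposition 6.2.**

*Checking validity.* Generate sets of at most two nodes as follows. Start with the subsets of $\min U_0$. For each generated set $Y$ and each step $t$ from ${\uparrow}Y$, add the subsets of $\min({\uparrow}Y\cdot t)$. Using default runs, each ${\uparrow}Y$ is reached by a run of polynomial length. Report any violation of validity at one of these states.

Suppose there is none. We show by induction that every set of at most two minimal nodes of a reachable state $U$ is generated, which implies validity. By the induction hypothesis, a step $t$ of a node $q$ from $U$ is stable. A pair of minimal nodes of $U\cdot t$ is already minimal in $U$, or in ${\uparrow}q\cdot t$, or in ${\uparrow}\{q,p\}\cdot t$ for some $p\in\min U$. So it is generated.

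*Defining the places.* Let $\mathcal H$ be valid. Take a place $(p,q)$ for every $p\le q$. For this place, let $Z$ be the least set of nodes strictly below $q$ such that:

- $p\in Z$ if $p<q$;
- a node $r<q$ is in $Z$ if it has a transition $t$ with $q\notin S(t)$ or $S(t)\cap Z\ne\emptyset$.

A state meeting $Z$ contains $q$. So the number
$$f_{p,q}(U)=[q\in U]-[U\cap Z\neq\emptyset]$$
is 0 or 1, and we take it as the marking of $(p,q)$ in state $U$. All places $(\cdot,q)$ are marked exactly when $q\in\min U$. No place is marked exactly when $U=\emptyset$.

We claim that if $r,r'\in Z$ lie in a common reachable state, then ${\uparrow}r\cap{\uparrow}r'$ meets $Z$. Use induction on the sum of the stages at which they enter $Z$. The claim is clear for comparable nodes. Otherwise ${\uparrow}\{r,r'\}$ is reachable, and one of the two nodes, say $r$, entered $Z$ through a transition $t$. Stability gives
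$$S(t)\cap{\uparrow}r'={\uparrow}r\cap{\uparrow}r'\ni q.$$
So $S(t)$ contains a node $r_1$ that entered $Z$ earlier than $r$. The induction hypothesis, applied to $r_1$ and $r'$ in ${\uparrow}\{r,r'\}\cdot t$, proves the claim.

Consequently each $f=f_{p,q}$ satisfies $f(V\cup W)+f(V\cap W)=f(V)+f(W)$ for states $V,W$ contained in a common reachable state. Consider a step $t$ of a node $r$ from a reachable state $U$. Apply the identity with $W={\uparrow}(\min U\setminus\{r\})$, once with $V={\uparrow}r$ and once with $V=S(t)$. The two intersections are equal by stability, so
$$f(U\cdot t)-f(U)=f(S(t))-f({\uparrow}r).$$
For $q\ne r$ this difference is not negative. Indeed, $f({\uparrow}r)=1$ implies $r<q$ and $r\notin Z$, and hence $f(S(t))=1$.

*Defining the transitions.* Let $t$ consume all places $(\cdot,r)$. Let it mark $(p,r)$ if $f_{p,r}(S(t))=1$, and let it mark $(p,q)$ with $q\ne r$ if the difference above is 1. This Petri net is free-choice, with one cluster for each node. Its reachable markings and steps correspond exactly to those of $\mathcal H$. It is therefore safe and deterministic, and default runs show that it is sound. ∎

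### A.3 Missing proofs from Section 8

**Proof of Theorem 8.1.** Run Algorithm 1 on the given net $\mathcal N$. Membership queries are answered by simulation, and the proof of Lemma 3.1 computes short completions. By Lemma 3.2, an exploration as in A.2 finds all markings $I(Y)$ with $|Y|\le2$, together with executions $u_Y$ of polynomial length reaching them.

Let $\mathcal H$ be valid. Consider the executions $\varepsilon$, $u_Y$ and $u_Ya$ for $a\in\mathit{En}(u_Y)$. If one of them is not a run of $\mathcal H$, completing it gives a counter-example. Otherwise let $\varphi(c)$ be the state of $\mathcal H$ after $u_{\{c\}}$. Unless there is a fault, the nodes of $\min\varphi(c)$ partition the labels of $c$. Call an execution $u$ *good* if it leads $\mathcal H$ to a state whose set of minimal nodes is the union of the sets $\min\varphi(c)$, over the clusters $c$ enabled after $u$.

*Each execution considered is good, or Learner makes progress.* Let $u$ lead $\mathcal H$ to $U$. Unless there is a fault, $\min U$ is a view of $u$, and by Lemma 4.1 each of its nodes has its actions within one cell. For an enabled cluster $c$, let $U_c$ be the upward closure of those nodes of $\min U$ whose actions are labels of $c$. A default run from $U$ to $U_c$ without faults takes $\mathcal N$ to $I(\{c\})$. If $U_c\ne\varphi(c)$, Lemma 7.1 gives progress or a fault. Every fault gives progress by Lemma 7.3.

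*If all executions considered are good, then every execution is good.* Goodness of the $u_Y$ shows that at every reachable marking the union of the sets $\min\varphi(c)$ is an antichain. It therefore suffices to show that the state of $\mathcal H$ is the union of the $\varphi(c)$.

Let $u$ be good, let $a$ label an enabled transition $t\in c$, and let $Y$ be the set of the other enabled clusters. Since $u_{\{c\}}a$ is good, the state after $ua$ is
$$\bigcup_{d\in\mathit{succ}(t)}\varphi(d)\ \cup\ \bigcup_{e\in Y}\varphi(e).$$
Suppose $d\in\mathit{succ}(t)$ is not enabled after $ua$. By Lemma 3.2, it is not enabled after $u_{\{c,e\}}a$ for some $e\in Y$. As this execution is good, each node of $\min\varphi(d)$ lies in $\varphi(e)$ or in $\varphi(d')$ for another $d'\in\mathit{succ}(t)$. The latter is impossible, because $\min\varphi(d)$ and $\min\varphi(d')$ are disjoint and together form an antichain. So $\varphi(d)\subseteq\varphi(e)$, and $ua$ is good.

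When every execution is good, $\mathcal H$ and $\mathcal N$ always enable the same actions, so their languages are equal. The bounds of Section 7.4 apply, and Proposition 6.2 gives a net with the least number of clusters.

To compare two nets, put every query to both, and perform the tests above for both. If their answers ever differ, they are not equivalent. Otherwise the algorithm ends in polynomial time with a hypothesis equivalent to each. ∎
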